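\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\Pol}{\mathcal P}
\newcommand{\C}{\mathbf C}
\newcommand{\Kr}{\mathrm{Kr}}
\newcommand{\Mob}{\mbox{M\"ob}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\bs}{\mathbin{\framebox[8pt]{$\star$}}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\QED}{{\bf QED}}

\begin{document}

\title{\bf Non-cyclic cumulants and the stability of freeness with amalgamation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nica, Shlyakhtenko and Speicher proved that a family of $d\times d$ matrices is free from $M_d(\C)$ over the diagonal exactly when the non-cyclic cumulants of its entries vanish. They also computed the R-transform of such an ``R-cyclic'' family by a boxed convolution. We extend their formula to all families of matrices. For selfadjoint matrices over a tracial von Neumann algebra we make their equivalence quantitative, with universal constants.

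Suppose that the non-cyclic part of the $n$-th cumulant has completely bounded norm at most $\varepsilon^n$, for every $n$. Then the spectral distribution of every normalized linear pencil in the family is within $300\varepsilon$, in the $\infty$-Wasserstein metric, of the one prescribed by freeness. Under the same bound in a Hilbertian norm, a single diagonal unitary over a larger algebra makes the family exactly R-cyclic and moves it by at most $15\varepsilon$ in operator norm. This second result holds for every inclusion of tracial von Neumann algebras. Both estimates have the optimal order, and the first hypothesis does not give the second conclusion.
\end{abstract}

\section*{Introduction}

Voiculescu showed in \cite{V} that suitably arranged matrices of free circular and semicircular elements are again free and semicircular. A general framework for results of this type was found by Nica, Shlyakhtenko and Speicher \cite{NSS1}. Let $A_r=[a^{(r)}_{i,j}]_{i,j=1}^d$, $1\le r\le s$, be matrices over a non-commutative probability space. A cumulant $k_n(a^{(r_1)}_{i_1,j_1},\ldots,a^{(r_n)}_{i_n,j_n})$ is {\em cyclic} if $j_1=i_2,\ldots,j_{n-1}=i_n,j_n=i_1$. The family $A=(A_1,\ldots,A_s)$ is {\em R-cyclic} if all the other cumulants vanish. The two main results of \cite{NSS1} are:

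(a) the R-transform of an R-cyclic family is obtained from its cyclic cumulants by one boxed convolution (Theorem 2.10 there);

(b) a family is R-cyclic exactly when it is free from $\B=M_d(\C)$ over the algebra $\D$ of diagonal scalar matrices (Theorem 8.2 there).

Statement (b) was later extended to general inclusions $\D\subset\B$ \cite{NSS2}, to operator-valued entries \cite{CS}, and to bi-free probability \cite{Sk}. These extensions concern exact vanishing. We study what happens when the non-cyclic cumulants do not vanish.

For (a), no hypothesis is needed, although a formula in full generality was considered unlikely in \cite{NSS1}. In Section 2 we arrange all the cumulants of the entries in a series $f$, and prove
\[
R_{A_1,\ldots,A_s}=\frac1d\,(f\bs\widehat H_d)\Big|_{z_{r,i,j}=z_r},
\tag{I}
\]
where $\widehat H_d$ is $d$ times the R-transform of the matrix units.

Most of the paper is about (b), for selfadjoint elements of a tracial von Neumann algebra. It is immediate that small non-cyclic cumulants cause only small errors in any fixed moment. We look instead for conclusions on the scale of the operator norm, uniformly in $d$ and in the norms of the matrices.

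Let $A'$ be the family which has the same $\D$-distribution as $A$ and is free from $\B$ over $\D$. Let $\varepsilon(A)$ be the least $\varepsilon$ such that, for every $n$, the non-cyclic parts of the $n$-th $\B$-valued cumulants have completely bounded norm at most $\varepsilon^n$. Theorem 4.2 says that
\[
W_\infty\Big(b+\sum_r\alpha_r\otimes A_r,\ b+\sum_r\alpha_r\otimes A_r'\Big)\le300\,\varepsilon(A)\sum_r\|\alpha_r\|
\tag{II}
\]
for all selfadjoint $\alpha_r\in M_k(\C)$ and $b\in M_k(\B)$. Here $W_\infty$ is the uniform distance between eigenvalue functions, so it detects parts of the spectrum of arbitrarily small mass. A similar estimate follows for all selfadjoint polynomials. The main step, in Section 3, is a dimension-free comparison theorem for operators with close $\B$-valued R-transforms.

One would most like to deduce from the smallness of $\varepsilon(A)$ that $A$ itself is close to an R-cyclic family. Uniformly in $d$, this is false (Example 7.2). It becomes true when $\varepsilon(A)$ is replaced by a Hilbertian analogue $\rho(A)$. After some preparations in Section 5, we prove in Theorem 6.2 that, for every inclusion $\D\subset\B$,
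\[
\tfrac12\rho(A)\le\nu(A)\le4\rho(A)
\qquad\mbox{and}\qquad
\max_r\|UA_rU^*-A_r\|\le15\rho(A).
\tag{III}
\]
Here $\nu(A)$ is the infimal size, measured by a free Poincar\'e inequality, of a free perturbation which makes $A$ free from $\B$ over $\D$. The unitary $U$ lies in a larger algebra, commutes with $\D$, and makes $UAU^*$ free from $\B$ over $\D$. The exact characterization from \cite{NSS1,NSS2}, which we use in the proofs, is the case $\rho(A)=0$. Section 7 shows that the orders of (II) and (III) cannot be improved. We prove (II) only for finite-dimensional $\B$, and we do not optimize the constants.

Let us indicate the closest earlier work. Lehner's free Brillinger formula \cite{L} expresses scalar cumulants through nested operator-valued ones; (I) gives a closed form in the case of matrices. Banna and Mai \cite{BM} compare operator-valued Cauchy transforms to obtain bounds in the weaker L\'evy metric. Davis \cite{Da} uses small unitary conjugations of asymptotically free matrices to achieve freeness up to a finite order, while (III) achieves freeness to all orders under a different hypothesis. One tool for (III) is an operator-valued form of the perturbation theorem of Bercovici and Voiculescu \cite{BV}.

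\section*{1. Framework and review of operator-valued cumulants}

\head{1.1 Notations.} Except in Section 2, $(\M,\tau)$ is a von Neumann algebra with a faithful normal tracial state, and $A=(A_1,\ldots,A_s)$ consists of selfadjoint elements of $\M$. We fix unital von Neumann subalgebras $\D\subset\B\subset\M$, with trace-preserving expectations $E_\D,E_\B$, and write $\|x\|_p=\tau(|x|^p)^{1/p}$. An {\em extension} is a larger tracial von Neumann algebra with a compatible trace.

In the {\em matrix case}, $\M=M_d(\A)$ for a tracial von Neumann algebra $(\A,\varphi)$, $\B=M_d(\C)$ with matrix units $V_{i,j}$, and $\D$ is the diagonal of $\B$. Every extension is then of the form $M_d(\widetilde\A)$, and its elements commuting with $\D$ are the diagonal matrices.

For selfadjoint $X$ we denote traces of spectral projections by $\tau(X>x)$, $\tau(X<0)$, and so on. We use the standard inertia relations
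\[
\tau(c^*Xc<0)=\tau(X<0),\qquad \tau(X+Y<0)\le\tau(X<0)+\tau(Y<0),
\tag{1.1}
\]
where $c$ is invertible. Let $W_\infty(X,Y)$ be the least $\delta\ge0$ such that
\[
\tau(X>x+\delta)\le\tau(Y>x),\qquad\tau(Y>x+\delta)\le\tau(X>x)
\]
for all real $x$. This is the $\infty$-Wasserstein distance between the spectral distributions. It is at least the Hausdorff distance between the spectra, and at most $\|X-Y\|$.

\head{1.2 Cumulants and transforms.} We refer to \cite{S} and \cite[Chapters 9--10]{MS} for the $\B$-valued cumulants $k_n^{(\B)}$. They are additive for families which are free over $\B$. They are compatible with adjoints, and $\tau\circ k_n^{(\B)}$ is invariant under cyclic permutations of its arguments \cite[Section 2]{BD}. Put
\[
G_X(b)=E_\B\big((b-X)^{-1}\big),\qquad R_X(g)=\sum_{n\ge1}k_n^{(\B)}(Xg,\ldots,Xg,X).
\]
The series converges for small $g\in\B$. For invertible $b,g\in\B$ with $\|b^{-1}\|$ and $\|g\|$ small, one has
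\[
b=G_X(b)^{-1}+R_X(G_X(b)),\qquad G_X\big(g^{-1}+R_X(g)\big)=g.
\tag{1.2}
\]
The corresponding transform over $\D$ is denoted by $R_X^\D$.

\head{1.3 Definition.} The {\em non-cyclic parts} of the cumulants of $A$ are the maps
\begin{align*}
\Delta_{r_1,\ldots,r_n}(b_1,\ldots,b_{n-1})={}&k_n^{(\B)}(A_{r_1}b_1,\ldots,A_{r_{n-1}}b_{n-1},A_{r_n})\\
&-E_\D\,k_n^{(\B)}\big(A_{r_1}E_\D(b_1),\ldots,A_{r_{n-1}}E_\D(b_{n-1}),A_{r_n}\big).
\end{align*}
In the matrix case, by \cite[Theorem 6.2]{NSS1}, this equals
\[
\sum_{\rm non\mbox{-}cyclic}k_n(a^{(r_1)}_{i_1,j_1},\ldots,a^{(r_n)}_{i_n,j_n})\,V_{i_1,j_1}b_1V_{i_2,j_2}\cdots b_{n-1}V_{i_n,j_n}.
\tag{1.3}
\]
The {\em R-cyclic model} $A'$ is the copy of $A$ in the amalgamated free product $W^*(A,\D)*_\D\B$.

\head{1.4 Theorem} (\cite[Theorem 8.2]{NSS1}, \cite[Theorem 3.5]{NSS2}). The following are equivalent:

(i) $A$ is free from $\B$ over $\D$;

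(ii) all the maps $\Delta_{r_1,\ldots,r_n}$ vanish;

(iii) $k_n^{(\B)}(A_{r_1}b_1,\ldots,A_{r_{n-1}}b_{n-1},A_{r_n})=k_n^{(\D)}(A_{r_1}E_\D(b_1),\ldots,A_{r_{n-1}}E_\D(b_{n-1}),A_{r_n})$ for all choices of the arguments.

\section*{2. R-transforms of arbitrary families of matrices}

In this section $(\A,\varphi)$ is any non-commutative probability space, with no positivity or traciality. The matrices $A_1,\ldots,A_s$ are arbitrary elements of $(M_d(\A),\varphi_d)$, where $\varphi_d=\mathrm{tr}_d\otimes\varphi$ and $\mathrm{tr}_d$ is the normalized trace. The letters $M$ and $R$ denote scalar moment and cumulant series.

\head{2.1 Notations.} Let $f$ be a series in non-commuting variables $z_{r,\alpha}$, and $g$ a series in variables $z_\alpha$. The coefficient of $z_{r_1,\alpha_1}\cdots z_{r_n,\alpha_n}$ in $f\bs g$ is
\[
\sum_{\pi\in NC(n)}f_\pi\big((r_1,\alpha_1),\ldots,(r_n,\alpha_n)\big)\,g_{\Kr(\pi)}(\alpha_1,\ldots,\alpha_n).
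\]
Here $f_\pi$ is the product of the coefficients of the subwords given by the blocks of $\pi$. We view a partition as the permutation whose cycles are its blocks in increasing order. The Kreweras complement is then determined by $\pi(\Kr(\pi)(l))=l+1$ modulo $n$.

We recall from \cite[Sections 1.3--1.6]{NSS1} that $\bs$ is associative and that $R=M\bs\Mob$, where the coefficients of $\Mob$ depend only on the length of the word. Moreover
\[
(d^{-1}f)\bs\Mob=d^{-1}(f\bs\Mob'),
\tag{2.1}
\]
where $\Mob'$ is obtained from $\Mob$ by multiplying the terms of degree $n$ by $d^{1-n}$.

\head{2.2 Definition.} The {\em full determining series} of $A_1,\ldots,A_s$ is
\[
f=\sum k_n\big(a^{(r_1)}_{j_n,i_1},a^{(r_2)}_{j_1,i_2},\ldots,a^{(r_n)}_{j_{n-1},i_n}\big)\,z_{r_1,i_1,j_1}\cdots z_{r_n,i_n,j_n},
\]
summed over $n\ge1$ and all indices. Attach the variable $z_{i,j}$ to the matrix unit $V_{j,i}$. Let $\widehat G_d$ and $\widehat H_d$ be $d$ times the moment series and $d$ times the R-transform of these $d^2$ elements of $(M_d(\C),\mathrm{tr}_d)$.

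\head{2.3 Theorem.} For every family $A_1,\ldots,A_s$,
\[
M_{A_1,\ldots,A_s}=\frac1d(f\bs\widehat G_d)\Big|_{z_{r,i,j}=z_r},\qquad
R_{A_1,\ldots,A_s}=\frac1d(f\bs\widehat H_d)\Big|_{z_{r,i,j}=z_r}.
\]

\head{Proof.} Fix $\pi\in NC(n)$ and the indices $r_l,i_l$. The coefficient of $z_{i_1,j_1}\cdots z_{i_n,j_n}$ in $\widehat G_d$ is $\delta_{i_1,j_2}\cdots\delta_{i_n,j_1}$. Hence $(\widehat G_d)_{\Kr(\pi)}$ vanishes except for one choice of $j_1,\ldots,j_n$, for which it equals $1$. This choice is $j_{\Kr(\pi)(l)}=i_l$, or equivalently $j_{\pi^{-1}(l)}=i_{l-1}$.

The argument in position $l$ of the product of cumulants $f_\pi$ is $a^{(r_l)}_{j_{\pi^{-1}(l)},i_l}$. Therefore
\[
\sum_{j_1,\ldots,j_n}f_\pi\,(\widehat G_d)_{\Kr(\pi)}=k_\pi\big(a^{(r_1)}_{i_n,i_1},a^{(r_2)}_{i_1,i_2},\ldots,a^{(r_n)}_{i_{n-1},i_n}\big).
\]
Summation over $\pi$ and $i_1,\ldots,i_n$ gives $d\,\varphi_d(A_{r_1}\cdots A_{r_n})$, which proves the first formula.

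The substitution $z_{r,i,j}=z_r$ commutes with convolution by $\Mob$, since the coefficients of $\Mob$ depend only on length. By (2.1) we have $\widehat H_d=\widehat G_d\bs\Mob'$, and then
\[
\big(d^{-1}(f\bs\widehat G_d)\big)\bs\Mob=d^{-1}(f\bs\widehat G_d\bs\Mob')=d^{-1}(f\bs\widehat H_d).
\]
This gives the second formula. \QED

\head{2.4 Remark.} The family is R-cyclic exactly when $f$ involves only the variables $z_{r,i,i}$. Only diagonal matrix units then contribute, and we recover Theorem 2.10 of \cite{NSS1}. Our proof follows theirs, with a pair of indices in place of one index between consecutive entries.

\section*{3. From R-transforms to spectral distributions}

In this section and the next, $\B$ is finite-dimensional.

\head{3.1 Theorem.} Let $X,Y$ be selfadjoint elements of extensions of $(\B,\tau)$, and let $\varepsilon>0$. Suppose that $R_X-R_Y$ extends holomorphically to $\{g\in\B:\|g\|<1/\varepsilon\}$, with norm at most $\varepsilon$ there. Then
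\[
W_\infty(X,Y)\le11\,\varepsilon .
\]

Comparing Cauchy transforms at a fixed height above the real axis produces Poisson tails, which hide small parts of the spectrum. We will instead use a $\B$-valued height adapted to the local density, together with the following smoothed counting function.

\head{3.2 Notations.} For $b\in\B$ with $y:=\im b$ positive and invertible (written $y>0$), put
\[
v=-\im G_X(b)\ge0,\qquad \Phi_X(b)=\im\tau\big(\log(b-X)\big)-\tau\big(y\re G_X(b)\big),
\]
with the principal branch of the logarithm. The first assertion below is an operator-valued version of an estimate of Biane \cite{Bi}.

\head{3.3 Lemma.} Suppose that $y\ge9v$. Then $\|G_X(b)\|\le1/3$. Moreover, with $e=\frac4{375}\|y\|_3^3-18\|v\|_3^3$,
\[
\pi\,\tau(X-\re b\ge5)-e\ \le\ \Phi_X(b)\ \le\ \pi\,\tau(X-\re b>-5)+e .
\tag{3.1}
\]

\head{Proof.} Put $Q=(b-X)^{-1}$ and $G=G_X(b)$. Then $v=E_\B(QyQ^*)=E_\B(Q^*yQ)$. The Schwarz inequality for $E_\B$ gives $y\ge9GyG^*$ and $y\ge9G^*yG$. Thus $y^{-1/2}Gy^{1/2}$ and $y^{1/2}Gy^{-1/2}$ have norm at most $1/3$. The three lines theorem for $z\mapsto y^zGy^{-z}$ yields $\|G\|\le1/3$.

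Write $b-X=y^{1/2}(H+i)y^{1/2}$, where $H=y^{-1/2}(\re b-X)y^{-1/2}$. Along the path $y^{t/2}(H+i)y^{t/2}$ the derivative of $\tau\circ\log$ is the real number $\tau(\log y)$. Hence $\im\tau\log(b-X)=\im\tau\log(H+i)$.

Define $\theta(h)\in(0,\pi)$ by $\cot\theta(h)=h$, so that $(h+i)^{-1}=e^{-i\theta(h)}\sin\theta(h)$. Since $y^{1/2}Gy^{1/2}=E_\B((H+i)^{-1})$, we obtain
\[
\Phi_X(b)=\tau\big((\theta-\sin\theta\cos\theta)(H)\big),\qquad y^{1/2}vy^{1/2}=E_\B\big(\sin^2\theta(H)\big).
\]
The expectation is a contraction on $L^{3/2}$, and $v^{1/2}yv^{1/2}\ge9v^2$. So
\[
\tau\big(\sin^3\theta(H)\big)\ge\tau\big((y^{1/2}vy^{1/2})^{3/2}\big)=\tau\big((v^{1/2}yv^{1/2})^{3/2}\big)\ge27\|v\|_3^3 .
\]
It follows that $\Phi_X(b)+18\|v\|_3^3\le\tau(\psi(H))$, where
\[
\psi=\theta-\sin\theta\cos\theta+\tfrac23\sin^3\theta=\int_0^{\theta}2\sin^2t\,(1+\cos t)\,dt .
\]
As a function of $h$, $\psi$ decreases from $\pi$ to $0$. For $h>0$ it satisfies $\psi(h)\le\frac43\theta(h)^3\le\frac43h^{-3}$. By (1.1), for every real $h$,
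\[
\tau(H<h)=\tau(\re b-X-hy<0)\le\tau(\re b-X<5)+\tau(5y^{-1}<h).
\]
Integration against $-\psi'(h)\,dh$ gives
\[
\tau(\psi(H))\le\pi\,\tau(X-\re b>-5)+\tau\big(\psi(5y^{-1})\big),
\]
and the last term is at most $\frac4{375}\|y\|_3^3$. This proves the upper bound in (3.1).

Replacing $(X,b)$ by $(-X,-b^*)$ preserves $y$ and $v$, and changes $\Phi_X(b)$ into $\pi-\Phi_X(b)$. This gives the lower bound. \QED

\head{Proof of Theorem 3.1.} By scaling we may take $\varepsilon=1$. Write $\Delta$ for the extension of $R_X-R_Y$ to the unit ball. It satisfies $\Delta(g^*)=\Delta(g)^*$.

\smallskip
{\em Step 1: a primitive of $\Delta$.} Put $F(g)=\int_0^1\tau(\Delta(tg)g)\,dt$. Cyclic invariance of the cumulants gives $F'(g)[h]=\tau(\Delta(g)h)$, first near $0$ and then on the whole ball.

For $\|g\|\le1/3$, the Cauchy estimates give $\|\Delta'(g)\|\le3/2$ and $\|\Delta''(g)\|\le9$. Thus the forms $F''(g)$ and $F'''(g)$ are bounded by $3/2$ and $9$ when their last argument is measured in $L^1$ and the others in $L^\infty$. They are symmetric, so any argument may be the one measured in $L^1$. Multilinear complex interpolation (\cite[Theorem 4.4.1]{BL}, \cite{PX}) gives
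\[
\|\Delta'(g)[h]\|_3\le\tfrac32\|h\|_3,\qquad|F'''(g)[h,h,h]|\le9\|h\|_3^3\qquad(\|g\|\le1/3).
\tag{3.2}
\]

\smallskip
{\em Step 2: comparison of $\Phi_X$ and $\Phi_Y$.} Let $\Omega$ be the open set of those $b\in\B$ for which $\im b>0$, $\|G_X(b)\|<1$, and
\[
\omega:=b-\Delta(G_X(b))\quad\mbox{satisfies}\quad\im\omega>0 .
\]
It contains the convex set $\{\im b>2\}$. Let $\Omega_0$ be the component containing this set. Writing $G=G_X(b)$, we have on $\Omega_0$
\[
G_Y(\omega)=G,\qquad\tau\log(b-X)-\tau\log(\omega-Y)=\tau(G\Delta(G))-F(G).
\tag{3.3}
\]
Indeed, the first identity holds by (1.2) near $b=it$ with $t$ large, and extends by analyticity. Both sides of the second then have differential $\tau(G\,d(\Delta(G)))$, and both tend to $0$ as $b=it\to i\infty$.

Suppose that $b\in\Omega_0$ and $\|G\|\le1/3$. For $|t|\le1$, the point $g_t=\re G-itv$ lies on the segment from $G^*$ to $G$, so (3.2) applies to it. The function $u(t)=\im F(g_t)$ is odd, and $|u'''|\le9\|v\|_3^3$. From (3.3),
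\[
\Phi_X(b)-\Phi_Y(\omega)=-\tau\big(v\re\Delta(G)\big)-\im F(G)=u'(1)-u(1)=\int_0^1tu''(t)\,dt .
\]
Since $u''(0)=0$, this gives the first of the inequalities
\[
|\Phi_X(b)-\Phi_Y(\omega)|\le3\|v\|_3^3,\qquad\|\im\Delta(G)\|_3\le\tfrac32\|v\|_3 .
\tag{3.4}
\]
The second follows by integrating $\Delta'$ along $g_t$, $0\le t\le1$, because $\Delta(g_0)$ is selfadjoint.

\smallskip
{\em Step 3: the choice of $b$.} We use Browder's theorem \cite{Br}. It says that if $I$ is a compact interval, $\mathcal K$ is a nonempty compact convex subset of a Euclidean space, and $\Psi:I\times\mathcal K\to\mathcal K$ is continuous, then $\{(t,y):\Psi(t,y)=y\}$ has a connected subset which projects onto $I$.

Fix a real $x$ and $0<\delta<1$. Take $I=[\delta,3]$ and $\mathcal K=\{y\in\B:\delta\le y\le4+9/\delta\}$. With $b=x+iy$ and $G,v$ as before, put
\[
\Psi(t,y)=t+9v+\big(\im\Delta(\widetilde G)\big)_+,\qquad\widetilde G=G/\max(1,3\|G\|).
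\]
Since $0\le v\le1/\delta$, this continuous map takes values in $\mathcal K$. At a fixed point $y\ge9v$, so $\|G\|\le1/3$ by Lemma 3.3, and $\widetilde G=G$. Consequently
\[
\im b=t+9v+(\im\Delta(G))_+,\qquad\im\omega=t+9v+(\im\Delta(G))_- .
\tag{3.5}
\]
Every fixed point therefore gives a point $b\in\Omega$, and those with $t=3$ give points of $\Omega_0$. By connectedness, some $b\in\Omega_0$ with $\re b=x$ satisfies (3.5) with $t=\delta$.

\smallskip
{\em Step 4: conclusion.} For this $b$, Lemma 3.3 applies to both $(X,b)$ and $(Y,\omega)$, with the same $v$. Put $\beta=\|v\|_3\le1/3$. By (3.4), both elements in (3.5) have $L^3$-norm at most $\delta+11\beta$. So each of the two numbers $e$ is at most
\[
\tfrac4{375}(\delta+11\beta)^3-18\beta^3\le-3\beta^3+C\delta,
\]
with $C$ absolute. Also $\re\omega\ge x-1$. Combining (3.1) and (3.4), we find
\[
\pi\,\tau(X\ge x+5)\le\pi\,\tau(Y>x-6)+3\beta^3-6\beta^3+2C\delta .
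\]
Letting $\delta\to0$ gives $\tau(X\ge x+5)\le\tau(Y>x-6)$ for every $x$. The same holds with $X$ and $Y$ exchanged. \QED

\section*{4. Spectral distributions of almost R-cyclic families}

\head{4.1 Definition.} Let $\Delta^{(k)}_{r_1,\ldots,r_n}$ be the multilinear map on $M_k(\B)$ which sends $(m_1\otimes b_1,\ldots,m_{n-1}\otimes b_{n-1})$ to $m_1\cdots m_{n-1}\otimes\Delta_{r_1,\ldots,r_n}(b_1,\ldots,b_{n-1})$. Put
\[
\varepsilon_k(A)=\sup_{n\ge1}\ \max_{r_1,\ldots,r_n}\big\|\Delta^{(k)}_{r_1,\ldots,r_n}\big\|^{1/n},\qquad\varepsilon(A)=\sup_k\varepsilon_k(A).
\]
Thus $\varepsilon_1$ uses ordinary norms and $\varepsilon$ uses completely bounded norms. In the matrix case, $\varepsilon(A)=0$ means that $A$ is R-cyclic.

\head{4.2 Theorem.} For all selfadjoint $\alpha_1,\ldots,\alpha_s\in M_k(\C)$ and $b\in M_k(\B)$,
\[
W_\infty\Big(b+\sum_r\alpha_r\otimes A_r,\ b+\sum_r\alpha_r\otimes A_r'\Big)\le300\,\varepsilon_k(A)\sum_r\|\alpha_r\| .
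\]

The cyclic cumulants of $A'$ need not agree with those of $A$. The next lemma bounds the discrepancy in terms of the non-cyclic ones alone.

\head{4.3 Lemma.} Let $X$ be selfadjoint, with R-cyclic model $X'$. Suppose that $\Delta(g):=R_X(g)-E_\D R_X(E_\D g)$ extends holomorphically to $\|g\|<1/\varepsilon$, with bound $\varepsilon$. Then $R_X-R_{X'}$ extends holomorphically to $\|g\|<1/(13\varepsilon)$, with bound $5\varepsilon$.

\head{Proof.} Take $\varepsilon=1$, and put $\Theta(h)=R_X^\D(h)-E_\D R_X(h)$ for small $h\in\D$. By Theorem 1.4(iii), $R_X-R_{X'}=\Delta-\Theta\circ E_\D$. It suffices to extend $\Theta$ to $\|h\|<1/13$ with bound $4$.

For small invertible $h\in\D$, let $G=G_X(h^{-1}+R_X^\D(h))$. Applying (1.2) over $\D$ and over $\B$ gives $E_\D G=h$ and
\[
w:=h^{-1}-G^{-1}=\Delta(G)-\Theta(h).
\]
Since $G=h+h(w+wGw)h$, we have $E_\D(w+wGw)=0$. Since also $w-\Delta(G)\in\D$, the element $w$ solves
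\[
w=(\mathrm{id}-E_\D)\Delta(G)-E_\D(wGw),\qquad\mbox{where }G=(1-hw)^{-1}h .
\tag{4.1}
\]

Now let $h\in\D$ be arbitrary with $\|h\|<1/13$. If $\|w\|<3$ then $\|G\|<1/10$, and the right-hand side of (4.1) has norm at most $2.9$. By the Earle--Hamilton theorem \cite{EH}, a holomorphic map of a ball into a strictly smaller concentric ball has a unique fixed point, which is the limit of the iterates. So (4.1) has a unique solution $w(h)$ of norm less than $3$. It is holomorphic in $h$, as a bounded pointwise limit of holomorphic functions.

Because $\Theta(0)=0$, the element $w$ found above equals $w(h)$ for small invertible $h$. Hence $\Delta(G)-w(h)$ is the required extension of $\Theta$. \QED

\head{Proof of Theorem 4.2.} We work over $M_k(\D)\subset M_k(\B)$. Freeness and cumulants are compatible with matrix amplification. So the R-cyclic model of $X=\sum\alpha_r\otimes A_r$ is distributed as $X'=\sum\alpha_r\otimes A_r'$, and the function in Lemma 4.3 is
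\[
\Delta(g)=\sum_{n\ge1}\ \sum_{r_1,\ldots,r_n}\alpha_{r_1}\Delta^{(k)}_{r_1,\ldots,r_n}(g\alpha_{r_2},\ldots,g\alpha_{r_n}).
\]
Let $t>\varepsilon_k(A)\sum\|\alpha_r\|$. The $n$-th term has norm at most $t^n\|g\|^{n-1}$, so the lemma applies with $\varepsilon=2t$. Since $R_{X+b}-R_{X'+b}=R_X-R_{X'}$, Theorem 3.1 applies with $\varepsilon=26t$, and gives the bound $286t$. \QED

\head{4.4 Corollary.} Let $P$ be a selfadjoint complex polynomial in $s+m$ non-commuting selfadjoint variables. There is a constant $C_P$, depending only on $P$, such that
\[
W_\infty\big(P(A,b_1,\ldots,b_m),\,P(A',b_1,\ldots,b_m)\big)\le C_P\,\varepsilon(A)
\]
whenever the $A_r$ and the $b_j\in\B$ are selfadjoint contractions.

\head{Proof.} We use the linearization method of Haagerup--Thorbj{\o}rnsen and Anderson (see \cite[Chapter 10]{MS}). Every monomial is an entry of the inverse of a unipotent bidiagonal matrix. Taking direct sums, write $P/2=\xi^*(1-N)^{-1}\eta$, where $\xi,\eta$ are scalar columns and $N$ is a strictly upper triangular $l\times l$ matrix with linear entries. Put
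\[
Q=\begin{pmatrix}0&1-N^*\\1-N&0\end{pmatrix},\qquad u=\begin{pmatrix}\xi\\ \eta\end{pmatrix},\qquad L_x=\begin{pmatrix}-x&u^*\\u&-Q\end{pmatrix}.
\]
Then $P=u^*Q^{-1}u$, and on contractions $\|Q^{-1}\|$ is bounded in terms of $P$. Also $Q$ is unitarily equivalent to $-Q$. For $t\ge0$ below a threshold depending only on $P$, Schur complementation and (1.1) give
\[
(2l+1)\,\tau(L_x>t)=l+\tau(P+S_t>x),
\]
where $S_t=u^*((Q+t)^{-1}-Q^{-1})u-t$ has norm at most $C_P't$.

By Theorem 4.2, $\tau(L_x(A)>t)\le\tau(L_x(A')>0)$ for $t=C_P''\varepsilon(A)$ and all $x$. If this $t$ is below the threshold, we get $\tau(P(A)>x+C_P't)\le\tau(P(A')>x)$, and likewise with $A$ and $A'$ exchanged. Otherwise the assertion follows from the boundedness of $P$ on contractions. \QED

\head{4.5 Example.} Let $A=[a_{i,j}]$ be a selfadjoint matrix with centered entries, such that the sets $\{a_{i,j},a_{j,i}\}$, $i\le j$, are free. Assume that $\|a_{i,j}\|\le\lambda\le1$, and that $\sum_j\|a_{i,j}\|_2^2\le1$ for every $i$. Unlike in \cite[Example 2.6]{NSS1}, the off-diagonal entries need not be R-diagonal. We claim that $\varepsilon_1(A)\le32\lambda^{1/3}$.

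The non-cyclic part of order one vanishes. That of order two is the transpose followed by Schur multiplication by $[\varphi(a_{i,j}^2)]_{i\ne j}$. The rows of this matrix have Euclidean norm at most $\lambda$, so the map has norm at most $\lambda$.

For $n\ge3$, write $A=\sum X_\iota$, with one summand for each pair $i\le j$. The summands are free over $\B$, and $\sum E_\B(X_\iota^2)\le1$. M\"obius inversion expresses their $n$-th cumulants through nested expectations, with coefficients of total modulus at most $16^n$. Let $e_\B$ be the projection onto $L^2(\B)$. On contractive arguments, a nested expectation multiplied by $e_\B$ has the form $e_\B X_\iota w_\iota X_\iota e_\B$ with $\|w_\iota\|\le\lambda^{n-2}$. Its sum over $\iota$ therefore has norm at most $\lambda^{n-2}$. So the non-cyclic part has norm at most $2\cdot16^n\lambda^{n-2}$, which proves the claim.

Thus $W_\infty(A+b,A'+b)=O(\lambda^{1/3})$, uniformly in $d$ and in the selfadjoint scalar matrix $b$.

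\section*{5. Cumulant series and positive kernels}

From now on $\B$ may be infinite-dimensional.

\head{5.1 Notations.} Let $\Pol=\B\langle x_1,\ldots,x_s\rangle$, with $x_r^*=x_r$. Its part $\Pol_k$ of degree $k$ is spanned by the monomials $b_0x_{r_1}b_1\cdots x_{r_k}b_k$. It is a direct sum of $s^k$ copies of $\B^{\otimes(k+1)}$, and we give it the Hilbertian norm $|\cdot|$ coming from $L^2(\B,\tau)$.

A {\em series} is a $\B$-bimodule map $\kappa:\Pol\to\B$ which vanishes on $\Pol_0$ and satisfies $\kappa(p^*)=\kappa(p)^*$ and $\tau\kappa(pq)=\tau\kappa(qp)$. The moment--cumulant formula associates to it a bimodule map $\mu:\Pol\to\B$ with $\mu(1)=1$. This map preserves adjoints, and $\tau\mu$ is a trace \cite[Section 2]{BD}. The cumulants of a selfadjoint family $Z$ form a series $\kappa_Z$. The semicircular series $\gamma$ is supported in degree two, with $\gamma(x_rbx_{r'})=\delta_{r,r'}\tau(b)$.

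Put $\|\kappa\|_{(1)}=\max_r\|\kappa(x_r)\|$. For $n\ge2$ let $\|\kappa\|_{(n)}\in[0,\infty]$ be the least constant such that
\[
|\tau\kappa(p^*q)|\le\|\kappa\|_{(n)}|p|\,|q|\qquad(p\in\Pol_k,\ q\in\Pol_{n-k},\ 1\le k<n).
\tag{5.1}
\]
Let $\Pi:\Pol\to\Pol$ apply $E_\D$ to the inner coefficients $b_1,\ldots,b_{k-1}$ of each monomial. Define the series $\kappa^\flat$ by $\kappa^\flat(bwb')=b\,E_\D(\kappa(\Pi w))\,b'$, for monomials $w$ which begin and end with a letter $x_r$. The values of $\kappa_A-\kappa_A^\flat$ are the non-cyclic parts from Definition 1.3, and $\gamma^\flat=\gamma$.

Finally, let $\partial_r:\Pol\to\Pol\otimes\Pol$ be the derivation which vanishes on $\B$ and has $\partial_rx_{r'}=\delta_{r,r'}1\otimes1$. The {\em size} $\sigma(Z)\in[0,\infty]$ of a selfadjoint family $Z$ is the least $c$ such that $\max_r\|E_\B Z_r\|\le c$ and
\[
\|p(Z)-E_\B p(Z)\|_2^2\le c^2\sum_r\|(\partial_rp)(Z)\|_{L^2(\tau\otimes\tau)}^2\qquad(p\in\Pol).
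\tag{5.2}
\]
For $\B=\C$, (5.2) is the free Poincar\'e inequality of Voiculescu and Biane; see \cite[Section 3]{CFM}.

\head{5.2 Definition.} A {\em kernel} is a sesquilinear map $F:\Pol\times\Pol\to\B$ with
\[
F(pb,qc)=b^*F(p,q)c,\qquad F(bp,q)=F(p,b^*q)\qquad(b,c\in\B).
\]
It is {\em reduced} if it vanishes whenever one argument is in $\Pol_0$. We write $F\succeq0$ if $\tau F(p,p)\ge0$ for all $p$. Taking $p=\sum p_ib_i$ shows that all matrices $[F(p_i,p_j)]$ are then positive.

The product of two kernels is defined on monomials by
\[
(FF')(p,q)=\sum_{p=p'p'',\ q=q'q''}F'\big(p'',F(p',q')q''\big),
\]
with one term for each pair of degrees of $p'$ and $q'$. It is well defined because $\Pol_{k+l}=\Pol_k\otimes_\B\Pol_l$. It is associative, with unit ${\bf1}(p,q)=p_0^*q_0$, where $p_k$ denotes the component of $p$ in $\Pol_k$. A power series in a reduced kernel is a finite sum on each pair of arguments.

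A series $\kappa$ gives a reduced kernel $K_\kappa$, equal to $\kappa(p^*q)$ on monomials of positive degree. We put $J=K_\gamma$. Then $\tau J^k(p,p)=|p_k|^2$.

\head{5.3 Lemma.} A product of kernels which are positive on $\Pol_{\le m}$ is positive on $\Pol_{\le m}$. If one factor is reduced, the others need only be positive on $\Pol_{\le m-1}$.

\head{Proof.} It suffices to treat two factors. List the pairs $(p_i',p_i'')$ obtained by cutting the monomials of $p$, and factor the positive matrix $[F(p_i',p_j')]$ as $[\sum_lc_{li}^*c_{lj}]$. Then
\[
(FF')(p,p)=\sum_lF'\Big(\sum_ic_{li}p_i'',\sum_ic_{li}p_i''\Big)\ge0 .
\]
If one factor is reduced, omit the cuts which give it an argument of degree zero. \QED

\head{5.4 Lemma.} Let $\kappa$ be a series with moment map $\mu$, and put $\Gamma=\sum_{j\ge0}K_\kappa^j$. Then $\tau\mu$ is positive if and only if $\Gamma\succeq0$. If $\kappa=\kappa_Z$, then $\Gamma\succeq{\bf1}$, and (5.2) is equivalent to
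\[
\Gamma-{\bf1}\preceq c^2\,\Gamma J\Gamma .
\tag{5.3}
\]

\head{Proof.} For a monomial $w$ put
\[
Tw=\sum_{w=w_0x_{r_1}w_1\cdots x_{r_k}w_k}\mu(w_0)x_{r_1}\mu(w_1)\cdots x_{r_k}\mu(w_k),
\]
with one term for each subset of the letters of $w$. This is the expansion in free Appell polynomials; compare \cite{An}. The map $T$ is unitriangular with respect to degree, hence bijective. Directly from its definition, $(Tp)_0=\mu(p)$ and $\partial_rT=(T\otimes T)\partial_r$.

Expand $\mu(p^*q)$ over non-crossing partitions, for monomials $p,q$. Mark the letters whose blocks meet both $p^*$ and $q$. Every other block lies in a single run of unmarked letters of $p^*$ or of $q$. Summing over these blocks replaces each run by its value under $\mu$. The marked blocks are nested, and each occupies an interval of marked letters on either side. Summing over partitions with $j$ marked blocks thus produces $K_\kappa^j$. Therefore
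\[
\mu(p^*q)=\Gamma(Tp,Tq).
\]
This proves the first assertion. It also shows that the left-hand side of (5.2) is $\tau(\Gamma-{\bf1})(Tp,Tp)$. Finally, on monomials,
\[
\tau(\Gamma J\Gamma)(p,q)=\sum_r\ \sum_{p=p'x_rp'',\ q=q'x_rq''}\tau\Gamma(p',q')\,\tau\Gamma(p'',q'').
\]
So the sum on the right-hand side of (5.2) is $\tau(\Gamma J\Gamma)(Tp,Tp)$. \QED

\medskip
For one variable over $\C$, existence statements of the next kind go back to \cite{BV}.

\head{5.5 Proposition.} Let $\Delta$ be a series with $\|\Delta\|_{(n)}\le1$ for all $n$. In an extension of $(\B,\tau)$ there is a selfadjoint family $Z$ with
\[
\kappa_Z=8\gamma-\Delta,\qquad\sigma(Z)\le4,\qquad\max_r\|Z_r\|\le15/2 .
\]

\head{Proof.} Put $\kappa=8\gamma-\Delta$ and $K=K_\kappa$, so that $\Gamma={\bf1}+K\Gamma$. By (5.1) and Cauchy--Schwarz,
\[
|\tau K_\Delta(p,p)|\le\Big(\sum_{k\ge1}|p_k|\Big)^2\le\sum_{k\ge1}2^k|p_k|^2 .
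\]
In other words, $\pm K_\Delta\preceq\sum_{k\ge1}2^kJ^k$.

We prove by induction on $m$ that $\Gamma\succeq4J\Gamma\succeq0$ on $\Pol_{\le m}$. This is clear for $m=0$. If it holds for $m-1$, Lemma 5.3 gives $J^k\Gamma\succeq4J^{k+1}\Gamma\succeq0$ on $\Pol_{\le m}$ for every $k\ge1$. On the same space it follows that
\[
\pm K_\Delta\Gamma\preceq\sum_{k\ge1}2^kJ^k\Gamma\preceq\sum_{k\ge1}2^k4^{1-k}J\Gamma=4J\Gamma .
\]
Hence $4J\Gamma\preceq\Gamma-{\bf1}\preceq12J\Gamma$ there, which completes the induction. In particular $\tau\mu$ is a tracial state. Since $\Gamma\succeq{\bf1}$, we also get (5.3) with $c^2=12$.

It remains to prove boundedness. Apply (5.1) with $p^*q=b^*x_rb_1\cdots b_{n-1}x_rb'$, and take the supremum over $\|b\|_2,\|b'\|_2\le1$. This gives
\[
\|\kappa(x_rb_1\cdots b_{n-1}x_r)\|\le c_n\prod_j\|b_j\|,\qquad c_2=9,\quad c_n=1\ \ (n\ne2).
\]
A partition in $NC(m)$ is determined by the numbers $n_1,\ldots,n_m$, where $n_j$ is the size of the block with minimum $j$, or $0$ if there is none. These satisfy $\sum(n_j-1)=0$. With $c_0=1$ we conclude that
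\[
\|\mu(x_r^m)\|\le\Big(\sum_{n\ge0}c_n3^{1-n}\Big)^m=(43/6)^m .
\]
By traciality and Cauchy--Schwarz, $\tau\mu(p^*x_r^{2m}p)\le C_p(43/6)^{2m}$ for every $p$. So $x_r$ acts in the GNS representation with norm at most $43/6$. The C$^*$-algebra $\B$ also acts boundedly. The von Neumann algebra generated is the required extension, and its expectation onto $\B$ restricts to $\mu$. \QED

\head{5.6 Proposition.} Every selfadjoint family $Z$ satisfies $\|\kappa_Z-\kappa_Z^\flat\|_{(n)}\le(2\sigma(Z))^n$ for all $n\ge1$.

\head{Proof.} The case $n=1$ is clear. By scaling, it suffices to prove the bound $2^n$ when $\sigma(Z)\le1$. Let $N=\sum_{k\ge0}\frac1{k+1}\binom{2k}kJ^k$, so that $N={\bf1}+NJN$. By (5.3),
\[
N-\Gamma\succeq(N-\Gamma)JN+\Gamma J(N-\Gamma).
\]
Induction on the degree, using Lemma 5.3, gives $\Gamma\preceq N$. The kernel $K=K_{\kappa_Z}$ equals $\sum_{j\ge1}(-1)^{j-1}(\Gamma-{\bf1})^j$. The generating function of the Catalan numbers therefore yields
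\[
\pm K\preceq\sum_{j\ge1}(N-{\bf1})^j=\frac12\sum_{k\ge1}\binom{2k}kJ^k\preceq\frac14\sum_{k\ge1}4^kJ^k .
\tag{5.4}
\]
This implies $\|\kappa_Z\|_{(n)}\le2^n/4$ for $n\ge2$.

For a reduced kernel $F$, define a reduced kernel $F^\flat$ by
\[
F^\flat(bwb',cw'c')=b'^*\,E_\D\Big(F\big(\Pi w,E_\D(b^*c)\,\Pi w'\big)\Big)\,c',
\]
where $w,w'$ begin and end with a letter. If $F\succeq0$ then $F^\flat\succeq0$: factor the positive matrix $[E_\D(b_i^*b_j)]$ as in Lemma 5.3, and use the complete positivity of $E_\D$. Moreover $\tau(J^k)^\flat(p,p)=|\Pi p_k|^2\le|p_k|^2$, and $K^\flat$ is the kernel of $\kappa_Z^\flat$. So (5.4) holds for $K^\flat$ too, and $\|\kappa_Z^\flat\|_{(n)}\le2^n/4$. \QED

\section*{6. Perturbation to exact freeness with amalgamation}

\head{6.1 Definition.} Put
\[
\rho(A)=\sup_{n\ge1}\|\kappa_A-\kappa_A^\flat\|_{(n)}^{1/n}.
\]
Let $\nu(A)$ be the infimum of $\sigma(Z)$ over the selfadjoint families $Z$, in extensions of $\M$, such that $Z$ is free from $A$ over $\B$ and $A+Z$ is free from $\B$ over $\D$. Both quantities take values in $[0,\infty]$.

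In the matrix case $\rho(A)$ has a concrete meaning. Form the array of the non-cyclic cumulants of order $n\ge2$, with zeros in the cyclic positions. View it as a matrix whose rows are indexed by the first $k$ triples $(r,i,j)$ and whose columns are indexed by the other $n-k$. Then $\|\kappa_A-\kappa_A^\flat\|_{(n)}$ is $d^{n/2}$ times the largest operator norm of these matrices, $1\le k<n$. This follows from (1.3), using the orthonormal basis $\sqrt d\,V_{i,j}$ of $L^2(\B)$. In particular, if for every $n$ the non-cyclic cumulants of order $n$ have modulus at most $t^n$, then
\[
\rho(A)\le s^{1/2}d^{3/2}t,\qquad\varepsilon(A)\le d^2t .
\tag{6.1}
\]

\head{6.2 Theorem.} For every inclusion $\D\subset\B\subset\M$ and every selfadjoint family $A$,
\[
\tfrac12\rho(A)\le\nu(A)\le4\rho(A).
\]
If $\rho(A)<\infty$, then some extension of $\M$ contains a unitary $U$, commuting with $\D$, such that $UA_1U^*,\ldots,UA_sU^*$ is free from $\B$ over $\D$ and
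\[
\|UA_rU^*-A_r\|\le15\,\rho(A)\qquad(1\le r\le s).
\]
In the matrix case $U$ is diagonal, and the conjugated family is R-cyclic.

\head{Proof.} Put $\Delta=\kappa_A-\kappa_A^\flat$. Let $Z$ be free from $A$ over $\B$. By additivity and Theorem 1.4, $A+Z$ is free from $\B$ over $\D$ exactly when
\[
\kappa_Z-\kappa_Z^\flat=-\Delta .
\tag{6.2}
\]
Proposition 5.6 then gives $\rho(A)\le2\sigma(Z)$, which proves the lower bound.

If $\rho(A)=0$, take $Z=0$ and $U=1$. If $\rho(A)=\infty$, there is nothing more to prove. Otherwise scale so that $\rho(A)=1$. Take $Z$ from Proposition 5.5, placed in $\M_1=\M*_\B W^*(Z,\B)$. It satisfies (6.2), since $\gamma^\flat=\gamma$ and $\Delta^\flat=0$. Hence $\nu(A)\le4$.

To construct $U$, put
\[
\mathcal N=W^*(A+Z,\D)\ \subset\ \mathcal L=W^*(A,Z,\D).
\]
Let $\vartheta:\mathcal L\to\mathcal L_0$ be an isomorphism onto a second copy, and form $\M_2=\mathcal L_0*_\D\B$. Since $\mathcal N$ is free from $\B$ over $\D$, both $\M_1$ and $\M_2$ contain $\mathcal N*_\D\B$, with the same trace. Take their free product with amalgamation over this algebra. There $\vartheta$ is a trace-preserving embedding which fixes $\mathcal N$ pointwise, and $\vartheta(A)$ is free from $\B$ over $\D$.

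Every trace-preserving embedding of a von Neumann subalgebra is implemented by a unitary in a tracial extension, namely the HNN extension \cite{U}. Let $U$ implement $\vartheta$. It commutes with $\D$ and with each $A_r+Z_r$, so
\[
\|UA_rU^*-A_r\|=\|Z_r-UZ_rU^*\|\le2\|Z_r\|\le15 .
\]
\QED

\section*{7. Optimality}

\head{7.1 Example.} We show that the linear bounds in Theorems 4.2 and 6.2 are optimal up to constants. This holds already for $d=2$, and even when the non-cyclic cumulants vanish up to a prescribed order $m$.

The free product of two groups of order three is residually finite. Choose a finite quotient $\Lambda$ in which all nontrivial reduced words of length at most $m$ stay nontrivial. In its group algebra, let $p,q$ be the averages over the images of the two factors. They are projections of trace $1/3$, and their joint moments up to order $m$ are those of free projections $p',q'$. Put
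\[
A=\begin{pmatrix}p&0\\0&q\end{pmatrix},\qquad A'=\begin{pmatrix}p'&0\\0&q'\end{pmatrix},\qquad b=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
Then $A'$ is the R-cyclic model of $A$. The non-cyclic cumulants of $A$ vanish up to order $m$, and are bounded by $16^n$ in every order $n$. So $\varepsilon(A),\rho(A)\le64$ by (6.1).

The average over $\Lambda$ is a nonzero projection below both $p$ and $q$, so $2$ is in the spectrum of $A+b$. If $2$ were in the spectrum of $A'+b$, there would be unit vectors almost fixed by both $p'$ and $q'$. This is impossible, since $\|p'q'p'\|=8/9$ \cite[Section 3.6]{VDN}. Thus $W_\infty(A+b,A'+b)\ge c_0$, with $c_0>0$ independent of $m$.

If $U$ is a diagonal unitary and $UAU^*$ is R-cyclic, then $UAU^*+b$ is distributed as $A'+b$. Hence also $\|UAU^*-A\|\ge c_0$. Multiplying $A$ and $b$ by $t>0$ gives the assertion at every scale.

\head{7.2 Example.} In Theorem 6.2, $\rho(A)$ cannot be replaced by any function of $\varepsilon(A)$ which tends to zero with it. Let $d=m+1$, let $s_1,\ldots,s_m$ be free standard semicircular elements, and put
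\[
A=m^{-1/2}\sum_{k=1}^ms_k\,(V_{d,k}+V_{k,d}).
\]
The only non-cyclic part is $b\mapsto m^{-1}\sum_k(V_{d,k}bV_{d,k}+V_{k,d}bV_{k,d})$. The row--column estimate bounds its completely bounded norm by $2m^{-1/2}$. So $\varepsilon(A)\le\sqrt2\,m^{-1/4}$.

Now let $C=[c_{i,j}]$ be any selfadjoint R-cyclic matrix over an extension. For $k\le m$ we have $\varphi(c_{d,k}^2)=0$, so $\re c_{d,k}$ and $\im c_{d,k}$ have the same $L^2$-norm $t_k$. It follows that
\[
\|A-C\|^2\ge\sum_{k=1}^m\|m^{-1/2}s_k-c_{d,k}\|_2^2\ge\sum_{k=1}^m\big((m^{-1/2}-t_k)^2+t_k^2\big)\ge\frac12 .
\]
Thus $A$ stays away from all R-cyclic matrices as $m\to\infty$, although by Theorem 4.2 its normalized pencils approach those of $A'$ uniformly in $W_\infty$.

\head{7.3 Example.} The distance to the R-cyclic families has no lower bound in terms of $\varepsilon(A)$ or $\rho(A)$. This is why the converse in Theorem 6.2 concerns free perturbations. Let $x$ be a selfadjoint unitary of trace zero, and let $A=\mathrm{diag}(x,\delta x)$ with $\delta>0$. It is at distance $\delta$ from the R-cyclic matrix $\mathrm{diag}(x,0)$. Its non-cyclic cumulant $k_{2n}(x,\ldots,x,\delta x)$ has modulus $\frac\delta n\binom{2n-2}{n-1}$. So $\varepsilon(A)\ge2$ and $\rho(A)\ge2$ for every $\delta>0$.

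\end{document}
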